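\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb J}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\title{Noise-Uniform Deterministic Approximation\\ of Bayesian Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bayesian recovery of the diffusion coefficient of an elliptic equation from finitely many linear functionals of its solution. Sparse approximations of the posterior converge at algebraic rates set by the decay of the prior, with constants that blow up as the observational noise tends to zero.

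We remove both limitations for uniform priors built from splines or spline wavelets of any positive smoothness, with piecewise polynomial source and observations on a union of cubes. One deterministic computation of cost $\exp(C(\log 1/\epsilon)^{\vartheta})$, $\vartheta<1$, gives the evidence and the unnormalized posterior expectations to accuracy $\epsilon$, for all data and all noise levels, including zero. Posterior expectations therefore converge, on average over the data, faster than any power of the work and uniformly in the noise. No identifiability, unimodality or rank condition is imposed: we prove that linearly independent observations automatically have a Gevrey smooth joint density. Conversely, under the Gap Exponential Time Hypothesis, decay of the prior alone does not permit noise-robust approximation of the evidence at high order.
\end{abstract}

\section{Introduction}

The Bayesian solution of an inverse problem for a partial differential equation is a probability measure on a space of coefficients \cite{St}. To use it one must integrate over infinitely many parameters. Monte Carlo methods do so with error $N^{-1/2}$, and it is a basic question whether deterministic methods can do better.

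Schwab and Stuart \cite{SS} studied this question for the equation $-\nabla\cdot(u\nabla p)=f$, with $u=\bar a+\sum_j y_j\psi_j$, independent uniform parameters $y_j$, and finitely many noisy observations of $p$. If $(\|\psi_j\|_{L^\infty})\in\ell^\sigma$ with $\sigma<1$, they showed that the posterior density has $N$-term polynomial approximations with uniform error $O(N^{-(1/\sigma-1)})$. Sparse grid and higher order quasi-Monte Carlo algorithms followed \cite{ScS13,DGLS}. The quadrature rate was raised to essentially $2/\sigma-1$ in \cite{ZS}, and locally supported $\psi_j$ were shown to improve the approximation rates in \cite{BCM}. All these rates are algebraic.

A second difficulty, noted already in \cite[Section 7.2]{SS}, is small noise. The posterior then concentrates near a set of prior measure zero, and the constants in the error bounds deteriorate. The established remedy is to integrate against a Laplace approximation \cite{ScS16,SSW}. Its robustness is proved in finite dimensions, when the misfit has a unique nondegenerate minimizer. Dimension-independent rates for this approach are proved in \cite{CVG} for linear problems. In the setting of \cite{SS} there is no such minimizer: there are infinitely many unknowns and finitely many observations, so the posterior concentrates on a curved, infinite-dimensional level set. At zero noise the evidence is the probability density of the observations. For a single output, quasi-Monte Carlo approximation of such a density is analysed in \cite{GKS} under a monotonicity condition.

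In this paper we resolve both difficulties for multilevel priors. In Section \ref{s:bayes} we reduce the problem, for all noise levels at once, to the evaluation of one Fourier transform. Section \ref{s:model} formulates the elliptic problem. In Section \ref{s:decay} we show that the Fourier transform decays at a stretched exponential rate (Theorem \ref{t:decay}). In Section \ref{s:mom} we compute high moments of the forward map under complex product weights in subexponential time (Theorem \ref{t:mom}). Section \ref{s:post} combines these into the main result, Theorem \ref{t:main}. It also shows, in Proposition \ref{p:hard}, that summability cannot replace the multilevel structure. Section \ref{s:conc} discusses cost and limitations.

In summary, suppose that the terms of the prior at scale $2^{-\ell}$ have size $2^{-\alpha\ell}$, in dimension $d\ge2$. After $N$ operations the error in a posterior expectation, averaged over the data, is at most
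\[
C\exp\bigl(-c(\log N)^{1/\vartheta}\bigr),\qquad
1-\frac{d}{d^2+2\alpha(d-1)}<\vartheta<1,
\]
with constants independent of the noise. Here $N$ includes all work spent on the differential equation. Every $\alpha>0$ is allowed, whereas the summability condition of \cite{SS} requires $\alpha>d$.

Several tools are borrowed. The second variation in Section \ref{s:decay} is the one familiar from small amplitude homogenization \cite{Ta}. Section \ref{s:mom} uses the BPX frame \cite{BPX,Os,HSS}, inclusion--exclusion as in the finite lattice method \cite{dNE}, and the supersymmetric representation of sums over walks \cite{BIS}. Its summation scheme adapts Zbarsky's algorithm for counting self-avoiding walks \cite{Zb} to a hierarchy of grids, by means of shifted dyadic dissections in the manner of Arora \cite{Ar} and Chan \cite{Ch}.

\section{Bayesian Inversion with Small Noise}\label{s:bayes}

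Let $\J$ be countable. Give $U=[-1,1]^{\J}$ the product topology and the uniform product probability measure $\mu_0$. Let the observation map $\cG:U\to\R^K$ and the quantity of interest $\phi:U\to\R$ be continuous. The data are
\[
\delta=\cG(y)+\eta,\qquad y\sim\mu_0,\quad \eta\sim N(0,\Gamma),\quad 0\le\Gamma\le I,
\]
with $y$ and $\eta$ independent. The covariance $\Gamma$ may be singular. Define
\[
\hat Z_\phi(\xi)=\int_U\phi(y)e^{i\xi\cdot\cG(y)}\mu_0(dy),\qquad \xi\in\R^K .
\]
If $\hat Z_\phi$ is integrable, then the signed measure $B\mapsto\E[\phi(y)1_B(\delta)]$ has the continuous density
\[
Z_\phi(\delta,\Gamma)=(2\pi)^{-K}\int_{\R^K}\hat Z_\phi(\xi)\,e^{-i\xi\cdot\delta-\xi\cdot\Gamma\xi/2}\,d\xi .
\]
The function $Z_1$ is the \emph{evidence}, that is, the probability density of the data. Where it is positive, the posterior expectation is
\[
E_\phi(\delta,\Gamma)=Z_\phi(\delta,\Gamma)/Z_1(\delta,\Gamma).
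\]
For $\Gamma>0$ this is Bayes' formula. For singular $\Gamma$ it is the continuous version of the conditional expectation.

Given $0<a<1$ and a precision parameter $P\ge2$, put
\begin{equation}\label{e:grid}
\Xi=(2P)^{1/a},\qquad \mathcal X=\{\xi\in P^{-1}\Z^K:|\xi|\le\Xi\}.
\end{equation}
Suppose that we know numbers $z_\phi(\xi)$ with $|z_\phi(\xi)-\hat Z_\phi(\xi)|\le e^{-P}$ for $\xi\in\mathcal X$. For $|\delta|\le P$ set
\begin{equation}\label{e:online}
\tilde Z_\phi(\delta,\Gamma)=(2\pi P)^{-K}\,\mathrm{Re}\sum_{\xi\in\mathcal X}z_\phi(\xi)\,e^{-i\xi\cdot\delta-\xi\cdot\Gamma\xi/2},
\end{equation}
and set $\tilde Z_\phi=0$ otherwise. Define $\tilde Z_1$ in the same way. Fix $C_0\ge\sup|\phi|$. Let $\tilde E_\phi$ be the point of $[-C_0,C_0]$ nearest to $\tilde Z_\phi/\tilde Z_1$, with $\tilde E_\phi=0$ if $\tilde Z_1\le0$.

\begin{lemma}\label{l:fourier}
Assume that $\hat Z_\phi(\xi)$ and $\hat Z_1(\xi)$ are $O(\exp(-|\xi|^a))$. Then, with $C$ independent of $P$, $\delta$ and $\Gamma$,
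\[
|Z_\phi-\tilde Z_\phi|+Z_1|E_\phi-\tilde E_\phi|\le Ce^{-P/2},\qquad
\int_{\R^K}Z_1|E_\phi-\tilde E_\phi|\,d\delta\le Ce^{-P/3}.
\]
\end{lemma}

\begin{proof}
The function $Z_\phi(\cdot,0)$ is bounded and compactly supported, and $Z_\phi(\cdot,\Gamma)$ is its convolution with $N(0,\Gamma)$. Hence $|Z_\phi(\delta,\Gamma)|\le Ce^{-|\delta|}$, which bounds $Z_\phi-\tilde Z_\phi$ for $|\delta|>P$.

Let $|\delta|\le P$. By Poisson summation, the sum \eqref{e:online}, taken over all of $P^{-1}\Z^K$ and with exact values, equals
\[
\sum_{k\in\Z^K}Z_\phi(\delta+2\pi Pk,\Gamma)=Z_\phi(\delta,\Gamma)+O(e^{-P}).
\]
The terms with $|\xi|>\Xi$ contribute $O(e^{-P})$, and the errors in $z_\phi$ contribute $O(\Xi^Ke^{-P})$. Thus the errors in $\tilde Z_\phi$ and $\tilde Z_1$ are at most $\epsilon_0=Ce^{-P/2}$.

If $Z_1\le2\epsilon_0$, then $Z_1|E_\phi-\tilde E_\phi|\le4C_0\epsilon_0$. Otherwise $\tilde Z_1\ge Z_1/2$, and this quantity is at most $2(1+C_0)\epsilon_0$. To obtain the last estimate, integrate over $|\delta|\le P$ and use $Z_1\le Ce^{-|\delta|}$ elsewhere.
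\end{proof}

\section{Model Elliptic Problem with a Multilevel Prior}\label{s:model}

\subsection{Forward Problem}

Let $d\ge2$. A \emph{cell} of level $\ell$ is a cube $2^{-\ell}(k+[0,1]^d)$ with $k\in\Z^d$, and its \emph{anchor} is the point $2^{-\ell}k$. A function is \emph{piecewise polynomial} if it is a polynomial on the interior of each cell of some fixed level.

Let $D$ be a bounded Lipschitz domain whose closure is a finite union of cells of level $0$, and let $V=H^1_0(D)$. The pressure $p=p(y)\in V$ is the weak solution of
\begin{equation}\label{e:pde}
-\nabla\cdot\bigl(u(\cdot,y)\nabla p\bigr)=f\quad\text{in }D .
\end{equation}

\subsection{Structural Assumptions on the Prior}

\begin{ass}\label{a:prior}
Let $\alpha>0$. Let $\Psi$ be a finite set of continuous, compactly supported, piecewise polynomial functions such that the functions $\psi(2^\ell\cdot-k)$, with $\psi\in\Psi$, $\ell\in\Z$ and $k\in\Z^d$, span a dense subspace of $L^2(\R^d)$. The coefficient is
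\[
u(x,y)=\bar a(x)+\sum_{j\in\J}y_j\psi_j(x),\qquad
\psi_j(x)=2^{-\alpha\ell}\psi(2^\ell x-k),
\]
where $\J$ consists of the triples $j=(\ell,k,\psi)$ with $\ell\ge0$ for which $\operatorname{supp}\psi_j$ meets $\overline D$. The function $\bar a$ is continuous and piecewise polynomial, and $u\ge a_{\min}>0$ on $D\times U$.
\end{ass}

Examples are suitably scaled hat functions, B-splines and compactly supported continuous spline wavelets. We call $\ell$ the \emph{level} of $y_j$, and write $u_\ell$ for the series truncated after level $\ell$. The supports on each level have bounded overlap. Hence $\|u-u_\ell\|_{L^\infty}\le C2^{-\alpha\ell}$, and $u$ and all $u_\ell$ are uniformly H\"older continuous with exponent $\beta=\min(\alpha,1)/2$.

\subsection{Inverse Problem}

\begin{ass}\label{a:obs}
The observations are $\cG_k(y)=\int_Do_kp(y)$, $1\le k\le K$. The functions $f,o_1,\dots,o_K$ are piecewise polynomial, the $o_k$ are linearly independent, and $f\ne0$ almost everywhere on their supports.
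\end{ass}

For example, $f=1$ and the $\cG_k$ are averages of $p$ over disjoint cells. We consider quantities of interest of the form
\begin{equation}\label{e:qoi}
\phi(y)=y^\nu\prod_{k=1}^{k_0}\int_Dq_kp(y),
\end{equation}
where $\nu$ is a finitely supported multi-index and the $q_k$ are piecewise polynomial. These give the posterior moments of the parameters and of functionals of the pressure.

Constants $c,C>0$ may depend on the fixed objects above. They depend on $\nu$ only through $|\nu|$, and never on $y$, $\delta$, $\Gamma$ or the accuracy. An \emph{operation} is an arithmetic operation, a comparison, or an evaluation of an elementary function.

\section{Complex Extension and Decay of the Fourier Transform}\label{s:decay}

\subsection{Notation}

For a unit vector $\theta\in\R^K$ put $g=\theta\cdot\cG$, viewed as a function of the coefficient. Let $w$ solve \eqref{e:pde} with right-hand side $\sum_k\theta_ko_k$. Define the operator $T$ on $L^2(D)^d$ by $TF=\nabla v$, where $v\in V$ solves
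\[
\int_Du\nabla v\cdot\nabla v'=\int_DF\cdot\nabla v'\qquad\text{for all }v'\in V .
\]
It is self-adjoint, with norm at most $1/a_{\min}$.

Let $h$ be complex valued with $\|h\|_{L^\infty}\le a_{\min}/2$. The solution $p_h$ for the coefficient $u+h$ satisfies $\nabla p_h=\nabla p-T(h\nabla p_h)$, and $g(u+h)-g(u)=-\int h\nabla w\cdot\nabla p_h$. Therefore $p_h$ is bounded and holomorphic in $h$, and
\begin{equation}\label{e:neumann}
g(u+h)=g(u)-\sum_{n\ge0}\int_Dh\,\nabla w\cdot(-Th)^n\nabla p .
\end{equation}

We use two consequences of interior Schauder theory \cite[Chapter 8]{GT}. First, $\nabla p$ and $\nabla w$ are bounded in $C^\beta$ on compact subsets of $D$, uniformly in $\theta$ and $y$. Second, if $\nabla\cdot(u\nabla v)=0$ in a ball $B(x,r)\subset D$, then
\begin{equation}\label{e:schauder}
\sup_{B(x,r/2)}|\nabla v|\le Cr^{-d/2}\|\nabla v\|_{L^2(B(x,r))}.
\end{equation}

\subsection{Nondegeneracy of the Second Variation}

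The linear term of \eqref{e:neumann} vanishes wherever $\nabla p$ and $\nabla w$ are orthogonal. We show that the quadratic term is nevertheless nondegenerate at all fine scales.

Let $\Pi$ be the orthogonal projection of $L^2(\R^d)^d$ onto the closure of $\nabla C_c^\infty$. For real $\chi\in L^2(\R^d)$ define the matrix $M_\chi$ by
\begin{equation}\label{e:M}
e'\cdot M_\chi e=\int_{\R^d}\chi e'\cdot\Pi(\chi e)
=(2\pi)^{-d}\int_{\R^d}\frac{(\zeta\cdot e)(\zeta\cdot e')}{|\zeta|^2}|\hat\chi(\zeta)|^2\,d\zeta .
\end{equation}
A \emph{pattern} is a finite real linear combination of functions $\psi(2^l\cdot-k)$ with $\psi\in\Psi$ and $l\ge0$.

\begin{lemma}\label{l:nondeg}
There are $\ell_0$, $c_0>0$ and finitely many pairs $(B,\chi)$, with $\chi$ a pattern and $B$ a ball whose concentric double is compactly contained in $D$, with the following property. Given $\theta$ and the parameters of level less than $\ell_0$, one of the pairs satisfies
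\[
|\nabla w(x)\cdot M_\chi\nabla p(x)|\ge c_0,\qquad x\in B,
\]
for all values of the remaining parameters.
\end{lemma}

\begin{proof}
Fix $(\theta,y)$. By Assumption \ref{a:obs} there is an open cube on which $f$ and $\sum_k\theta_ko_k$ are polynomials without zeros. Neither $\nabla p$ nor $\nabla w$ can vanish on an open subset of this cube. By continuity, both $e=\nabla p(x_0)$ and $e'=\nabla w(x_0)$ are nonzero at some point $x_0$.

The function $(\zeta\cdot e)(\zeta\cdot e')$ has a strict sign on some nonempty open set symmetric about the origin. By \eqref{e:M}, some real $\chi\in L^2$ has $e'\cdot M_\chi e\ne0$. The matrix $M_\chi$ is continuous in $\chi\in L^2$, and dilating $\chi$ multiplies it by a positive number. By Assumption \ref{a:prior} we may therefore take $\chi$ to be a pattern.

The map $y\mapsto u$ is continuous into $L^\infty$, so $\nabla p$ and $\nabla w$ depend continuously on $(\theta,y)$ in $L^2$. By the uniform H\"older bounds they also do so locally uniformly in $x$. Hence $|\nabla w\cdot M_\chi\nabla p|$ is bounded below on a ball about $x_0$, throughout a neighbourhood of $(\theta,y)$ that restricts only $\theta$ and finitely many $y_j$. Finitely many such neighbourhoods cover the compact space $S^{K-1}\times U$.
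\end{proof}

Fix one of these pairs and a large integer $\ell$. Let $x_1,\dots,x_m$ be the points of the lattice $\ell2^{-\ell}\Z^d$ in $B$, so that $m\asymp(2^\ell/\ell)^d$. Put
\[
\chi_k(x)=2^{-\alpha\ell}\chi\bigl(2^\ell(x-x_k)\bigr),\qquad \kappa=2^{-(d+2\alpha)\ell}.
\]

\begin{lemma}\label{l:sep}
Fix $A>0$. For large $\ell$ and all $\tau\in\C^m$ with $\max_k|\tau_k|\le A$,
\[
g\Bigl(u+\sum_k\tau_k\chi_k\Bigr)=g(u)+\sum_k(b_k\tau_k+d_k\tau_k^2)+O(m\kappa/\ell).
\]
The numbers $b_k,d_k$ are real and independent of $\tau$, and as $\ell\to\infty$,
\begin{equation}\label{e:dk}
d_k=\kappa\Bigl(\frac{\nabla w(x_k)\cdot M_\chi\nabla p(x_k)}{u(x_k)}+o(1)\Bigr).
\end{equation}
All estimates are uniform in $\theta$, $y$ and $k$.
\end{lemma}

\begin{proof}
Let $S_k$ be a ball of radius $C2^{-\ell}$ about $x_k$ containing $\operatorname{supp}\chi_k$. For $j\ne k$ put $r=|x_j-x_k|/3$, and let $B_j,B_k\subset D$ be the disjoint balls of radius $r$ about $x_j,x_k$. If $F$ vanishes on $B_k$, then \eqref{e:schauder} gives
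\[
\|TF\|_{L^2(S_k)}\le C(2^\ell r)^{-d/2}\|TF\|_{L^2(B_k)}.
\]
We apply this, take adjoints, and apply it again with $j$ in place of $k$:
\[
\|1_{S_k}T1_{S_j}\|\le C(2^\ell r)^{-d/2}\|1_{S_j}T1_{B_k}\|\le C(2^\ell r)^{-d}.
\]
Summing over the lattice gives
\begin{equation}\label{e:off}
\sum_{j\ne k}\|1_{S_k}T1_{S_j}\|\le C\ell^{1-d}\le C/\ell .
\end{equation}
In particular $T$, acting on fields supported in $\bigcup_kS_k$, is bounded in the norm $\max_k\|\cdot\|_{L^2(S_k)}$. In this norm $\nabla p$ and $\nabla w$ are $O(2^{-d\ell/2})$.

Take $h=\sum_k\tau_k\chi_k$ in \eqref{e:neumann}. The term with index $n$ is at most $m2^{-d\ell}(C2^{-\alpha\ell})^{n+1}$, so the terms with $n\ge2$ sum to $O(m\kappa2^{-\alpha\ell})$. The term $n=0$ is $\sum_kb_k\tau_k$. By \eqref{e:off}, the term $n=1$ is $\sum_kd_k\tau_k^2+O(m\kappa/\ell)$, where
\[
d_k=\int_D\chi_k\nabla w\cdot T(\chi_k\nabla p).
\]

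Replacing $\nabla p$ and $\nabla w$ by their values at $x_k$ changes $d_k$ by $o(\kappa)$. Given a coordinate vector $e$ and $\epsilon>0$, choose $v\in C_c^\infty(\R^d)$ with $\|\nabla v-\Pi(\chi e)\|_{L^2}\le\epsilon$. For large $\ell$ the function
\[
v_k(x)=u(x_k)^{-1}2^{-(\alpha+1)\ell}v\bigl(2^\ell(x-x_k)\bigr)
\]
belongs to $V$. The field $\chi_ke-\Pi(\chi_ke)$ is orthogonal to gradients and $u$ is uniformly continuous, so
\[
\Bigl|\int_D(u\nabla v_k-\chi_ke)\cdot\nabla v'\Bigr|\le(\epsilon+o(1))\kappa^{1/2}\|\nabla v'\|_{L^2},\qquad v'\in V.
\]
By coercivity, $\|T(\chi_ke)-\nabla v_k\|_{L^2}\le C(\epsilon+o(1))\kappa^{1/2}$. Since $\epsilon$ is arbitrary, $T(\chi_ke)=u(x_k)^{-1}\Pi(\chi_ke)+o(\kappa^{1/2})$ in $L^2(D)$. This proves \eqref{e:dk}.
\end{proof}

\subsection{Bounds on the Fourier Transform}

\begin{theorem}\label{t:decay}
Under Assumptions \ref{a:prior} and \ref{a:obs}, for $\phi$ as in \eqref{e:qoi} and $|\xi|\ge2$,
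\[
|\hat Z_\phi(\xi)|\le C\exp\Bigl(-c\,\frac{|\xi|^{d/(d+2\alpha)}}{(\log|\xi|)^d}\Bigr).
\]
In particular, the joint density of the observations belongs to every Gevrey class of order greater than $1+2\alpha/d$.
\end{theorem}

\begin{proof}
Write $\xi=|\xi|\theta$. Let $L$ be a large constant, chosen below. We may assume that $|\xi|$ is large, and choose $\ell\ge\ell_0$ with
\[
L\le|\xi|\kappa\le2^{d+2\alpha}L .
\]
Condition on the parameters of level less than $\ell_0$, and take the pair $(B,\chi)$ given by Lemma \ref{l:nondeg}.

Since $2^\ell x_k\in\Z^d$, each $\chi_k$ is a linear combination of the $\psi_j$ in a block of indices of level at least $\ell$. These blocks are disjoint for large $\ell$. Up to relabelling, the coefficient vector $\mathbf c\ne0$ is the same for all $k$ and $\ell$.

Condition also on all parameters outside the blocks. Decompose the parameter cube of each block into chords parallel to $\mathbf c$. Write a chord as its midpoint plus $\tau_k\mathbf c$, with $\tau_k\in I_k\subset[-A_0,A_0]$, where $A_0$ depends only on $\chi$. By Fubini's theorem, integration over the block is integration in $d\tau_k$, followed by integration over the midpoints against a measure of mass at most $C$. Fixing the midpoints determines a point $y\in U$. It remains to bound
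\begin{equation}\label{e:osc}
\int_{I_1\times\dots\times I_m}\phi\,\exp\Bigl(i|\xi|\,g\Bigl(u+\sum_k\tau_k\chi_k\Bigr)\Bigr)\,d\tau .
\end{equation}
The integrand is holomorphic for $\max_k|\tau_k|<3A_0$, and $|\phi|\le C$ there. Lemmas \ref{l:nondeg} and \ref{l:sep} give $|d_k|\ge c\kappa$.

For $s\in I_k$ let $\rho_k(s)$ be the distance from $s$ to the set consisting of the two endpoints of $I_k$ and the point $-b_k/(2d_k)$. By Cauchy's theorem we may replace $I_k$ by the Lipschitz path
\[
\tau_k=s+i\rho_k(s)\operatorname{sign}(b_k+2d_ks),\qquad s\in I_k .
\]
On this path $|\tau_k|\le2A_0$ and $|d\tau_k|\le\sqrt2\,ds$. Moreover
\[
\operatorname{Im}(b_k\tau_k+d_k\tau_k^2)=\rho_k(s)|b_k+2d_ks|\ge2|d_k|\rho_k(s)^2 .
\]
Consequently
\[
\int\bigl|e^{i|\xi|(b_k\tau_k+d_k\tau_k^2)}\bigr|\,|d\tau_k|\le6(|\xi||d_k|)^{-1/2}\le CL^{-1/2}.
\]
The remainder in Lemma \ref{l:sep} changes the modulus of the integrand of \eqref{e:osc} by a factor of at most $e^{CLm/\ell}$. After integration over the midpoints, the conditional integral is therefore at most
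\[
C\bigl(CL^{-1/2}e^{CL/\ell}\bigr)^m,
\]
with $C$ independent of $L$. Choose $L$ so that $CL^{-1/2}\le1/4$. For large $|\xi|$ the bound is then $C2^{-m}$. Since $m\ge c(2^\ell/\ell)^d$ and $2^{(d+2\alpha)\ell}\asymp|\xi|$, the theorem follows.
\end{proof}

\section{Moments of the Forward Map under Product Weights}\label{s:mom}

By Theorem \ref{t:decay}, only frequencies of polylogarithmic size are needed. We shall evaluate the Fourier transform there from moments of the forward map, which are the subject of this section. All cells from now on lie in $\overline D$ and have nonnegative level.

\subsection{Multilevel Expansion of the Solution}

Let $v_\lambda$ run over the continuous piecewise multilinear hat functions at the interior grid points of all levels $|\lambda|\ge0$, scaled to have maximum $2^{|\lambda|(d/2-1)}$. We use the classical frame property \cite{Os,HSS}
\[
\sum_\lambda|\langle F,v_\lambda\rangle|^2\asymp\|F\|_{V^*}^2,\qquad F\in V^* .
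\]
It implies that the matrix $\mathbf A=(\int u\nabla v_\lambda\cdot\nabla v_{\lambda'})$ is bounded on $\ell^2$, and uniformly positive definite on the invariant subspace of vectors $(\langle F,v_\lambda\rangle)_\lambda$. For a small fixed $\omega>0$, Richardson iteration thus gives the uniformly geometrically convergent series
\begin{equation}\label{e:rich}
\int_Dqp=\omega\sum_{k\ge0}\mathbf q^\top(I-\omega\mathbf A)^k\mathbf f,\qquad
\mathbf q_\lambda=\int_Dqv_\lambda,\quad \mathbf f_\lambda=\int_Dfv_\lambda .
\end{equation}

We introduce a variable $t$ to count iterations and a variable $z$ to count changes of level. Put $\mathbf q(z)_\lambda=z^{|\lambda|}\mathbf q_\lambda$, and likewise for $\mathbf f$. With $l=\max(|\lambda|,|\lambda'|)$, define the power series
\begin{align}
\mathbf A(z)_{\lambda\lambda'}
&=(1-z^2)\sum_{\ell\ge l}z^{2\ell-|\lambda|-|\lambda'|}\int_Du_\ell\nabla v_\lambda\cdot\nabla v_{\lambda'}\label{e:A1}\\
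&=\int_D\Bigl(z^{2l-|\lambda|-|\lambda'|}u_l+\sum_{\ell>l}z^{2\ell-|\lambda|-|\lambda'|}(u_\ell-u_{\ell-1})\Bigr)\nabla v_\lambda\cdot\nabla v_{\lambda'},\label{e:A2}\\
G_q(t,z)&=\omega\sum_{k\ge0}t^{3k+4}\,\mathbf q(z)^\top(I-\omega\mathbf A(z))^k\mathbf f(z).\notag
\end{align}
For a power series $W(t,z)$, let $[W]_n$ be the sum of its coefficients of $t^iz^j$ over $i\le n$ and $j\le C_1n$. The integer $C_1$ is fixed in the next proof.

\begin{lemma}\label{l:trunc}
For all $y\in U$, all $a\ge0$ and all $q_1,\dots,q_a\in L^2(D)$,
\[
\Bigl|\prod_{k=1}^a\int_Dq_kp-\Bigl[\prod_{k=1}^aG_{q_k}\Bigr]_n\Bigr|
\le C^{a+1}e^{-cn}\prod_{k=1}^a\|q_k\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We first show that $\mathbf A(z)$ is bounded and holomorphic on a disc $|z|\le1+c$. Let $v=\sum_{|\lambda|=l'}X_\lambda v_\lambda$ with $l'\le l$, so that $\|\nabla v\|_{L^2}\le C|X|$. A hat function of level $l$ has a gradient with mean zero and $L^1$ norm $O(2^{-dl/2})$. If its support lies in a single cell $Q$ of level $l'$, then $u_l\nabla v$ oscillates on that support by at most $C2^{-\beta(l-l')}\sup_Q|\nabla v|$. Only $O(2^{(d-1)(l-l')})$ other supports meet $Q$. Square, sum, and use $2^{-dl'}\sup_Q|\nabla v|^2\le C\|\nabla v\|_{L^2(Q)}^2$. It follows that the block $(l',l)$ of the first term in \eqref{e:A2} has norm at most $C(2^{-\beta}|z|)^{l-l'}$.

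The part of \eqref{e:A2} containing $u_\ell-u_{\ell-1}$ has norm at most $C\ell^22^{-\alpha\ell}(1+c)^{2\ell}$. Both bounds are summable for small $c$, which proves the claim. The level $l$ part of $\mathbf q$ has norm at most $C2^{-l}\|q\|_{L^2}$, so $\mathbf q(z)$ and $\mathbf f(z)$ are also bounded on the disc.

Normalize $\|q_k\|_{L^2}=1$ and put $W=\prod_kG_{q_k}$. Since $\mathbf A(1)=\mathbf A$, formula \eqref{e:rich} shows that $W(1,1)$ is the desired product, and that $|W(t,1)|\le C^a$ on a disc $|t|\le1+c$. Dropping the powers $t^i$ with $i>n$ therefore costs at most $C^{a+1}e^{-cn}$. The coefficient of $t^i$ in $W$ is at most $C^{a+i}$ on $|z|\le1+c$. By Cauchy's estimate, dropping the powers $z^j$ with $j>C_1n$ then costs at most $C^{a+n+1}(1+c)^{-C_1n}$. Take $C_1$ large.
\end{proof}

For piecewise polynomial $q$, the series $G_q$ is the output of a local linear system. Each cell $Q$ carries the following unknowns:
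\begin{itemize}
\item a piecewise polynomial $F_Q$ on $Q$, and a linear functional $O_Q$ on such functions;
\item a vector field $E_Q$ on $Q$ with multilinear components, and a linear functional $H_Q$ on such fields;
\item a scalar $X_\lambda$, if a hat function $v_\lambda$ of the level of $Q$ is centred at the anchor of $Q$.
\end{itemize}
The piecewise polynomials on $Q$ are taken from a rescaled copy of one finite-dimensional space, closed under restriction to children and large enough for the data. Let $Q$ have level $\ell$ and parent $Q^-$, and let $Q'$ run over its children. The equations are
\begin{align*}
F_Q&=zF_{Q^-}|_Q,\\
X_\lambda&=t^3X_\lambda+t\omega\sum_{Q\text{ of level }|\lambda|}\Bigl(\int_QF_Qv_\lambda-H_Q(\nabla v_\lambda)\Bigr),\\
E_Q&=zE_{Q^-}|_Q+t\sum_{|\lambda|=\ell}X_\lambda\nabla v_\lambda|_Q,\\
H_Q(E)&=z\sum_{Q'}H_{Q'}(E)+t(1-z^2)\int_Qu_\ell E_Q\cdot E,\\
O_Q(q)&=z\sum_{Q'}O_{Q'}(q)+t\sum_{|\lambda|=\ell}X_\lambda\int_Qqv_\lambda .
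\end{align*}
At level $0$ we set $F_Q=tf|_Q$ and omit $E_{Q^-}$. Eliminating $F$, $E$ and $H$, and using \eqref{e:A1}, gives $X=t^3(I-\omega\mathbf A(z))X+t^2\omega\mathbf f(z)$. Hence $t\sum_{Q\text{ of level }0}O_Q(q)=G_q$. In rescaled reference bases this reads
\begin{equation}\label{e:sys}
G_q=t^2\,\mathbf e_q^\top(I-\mathbf H)^{-1}\mathbf e .
\end{equation}
We record the properties of this representation.
\begin{itemize}
\item[(H1)] Each cell carries boundedly many scalar unknowns. The vectors $\mathbf e,\mathbf e_q$ are supported on level $0$.
\item[(H2)] Every entry of $\mathbf H$ is divisible by $t$ or $z$. Nonzero entries join a cell to itself, to a touching cell of the same level, or to its parent or a child.
\item[(H3)] The parameters occur only in entries joining a cell $Q$ to itself. These entries are divisible by $t$ and linear in the coefficient vector $\mathbf u_Q$ of $u_\ell|_Q$. This vector has bounded length and satisfies
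\begin{equation}\label{e:urec}
\mathbf u_Q=\mathbf R_Q\mathbf u_{Q^-}+\mathbf L_Qy .
\end{equation}
Here $\mathbf R_Q$ is restriction, and $\mathbf L_Q$ involves only the boundedly many $y_j$ of level $\ell$ whose supports meet $Q$. At level $0$ the first term is replaced by the coefficients of $\bar a$.
\end{itemize}
Expanding \eqref{e:sys} expresses $[G_q]_n$ as a sum over at most $e^{Cn}$ walks. By Lemma \ref{l:trunc}, the value of $\int qp$ at a given $y$ can therefore be computed to accuracy $\epsilon$ in $O(\epsilon^{-C})$ operations.

\subsection{Reduction to Small Trees}

A \emph{tree} is a finite set $S$ of cells that contains all cells of level $0$ and the parent of each of its other members. Let $W$ be a product of series $G_q$. Write $W^S$ for the same product when the unknowns of all cells outside $S$ are deleted from \eqref{e:sys}.

\begin{lemma}\label{l:tree}
There is an integer $C_2$ such that, with $n_*=C_2n$,
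\begin{equation}\label{e:ie}
[W]_n=\sum_{|S|\le n_*}\ \sum_{S_0}(-1)^{|S_0|}\,[W^{S\setminus S_0}]_n .
\end{equation}
Here $S$ runs over trees, and $S_0$ over sets of leaves of $S$ of positive level.
\end{lemma}

\begin{proof}
By (H1) and (H2), $[W]_n$ is a sum over tuples of walks that start at level $0$ and have at most $Cn$ steps in total. We claim that the smallest tree containing such a tuple has $O(n)$ cells.

Fix $\ell\ge1$, and consider the maximal pieces of the walks that stay at levels $\ge\ell$. A step whose coarser endpoint has level $j$ moves the anchor by at most $2^{-j}$ in the maximum norm. The cells of one piece thus have at most $C(1+\sum_{\rm steps}2^{\ell-j})$ ancestors of level $\ell$. Now sum over the pieces and over $\ell$. Each piece is entered by its own step from level $\ell-1$ to level $\ell$, so there are $O(n)$ pieces in all. Each step contributes $\sum_{\ell\le j}2^{\ell-j}\le2$. This proves the claim.

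For a given tuple contained in $S$, the alternating sum over $S_0$ vanishes unless the tuple visits every leaf of $S$ of positive level. In that case $S$ is the smallest tree containing the tuple, and the sum equals one.
\end{proof}

\subsection{Local Factorization}

Fix a bounded number of piecewise polynomials $q_k$ from a fixed finite-dimensional space. Every product of powers of the $G_{q_k}$ is, up to factorials, a coefficient of $\exp(\sum_ks_kG_{q_k})$. We work modulo $t^{n+1}$ and $z^{C_1n+1}$.

For each scalar unknown introduce a commuting pair $\mathsf x,\bar{\mathsf x}$ and an anticommuting pair $\mathsf g,\bar{\mathsf g}$. Let $\langle\cdot\rangle$ denote normalized Gaussian integration over all pairs. On a commuting pair it is given by $\langle\mathsf x^a\bar{\mathsf x}^b\rangle=a!$ if $a=b$, and zero otherwise. On an anticommuting pair it is the Berezin integral with weight $e^{-\bar{\mathsf g}\mathsf g}$, normalized by $\langle1\rangle=1$. The standard Gaussian identities (see \cite{BIS}), read as identities of formal power series, are
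\[
\bigl\langle e^{\bar{\mathsf x}\cdot\mathbf H\mathsf x+\bar{\mathsf x}\cdot\mathbf b+\mathbf b'\cdot\mathsf x}\bigr\rangle
=\frac{e^{\mathbf b'\cdot(I-\mathbf H)^{-1}\mathbf b}}{\det(I-\mathbf H)},\qquad
\bigl\langle e^{\bar{\mathsf g}\cdot\mathbf H\mathsf g}\bigr\rangle=\det(I-\mathbf H).
\]
The determinants cancel. With all unknowns restricted to a tree $S$, we obtain
\begin{equation}\label{e:susy}
\exp\Bigl(\sum_ks_kG^S_{q_k}\Bigr)=
\Bigl\langle\exp\Bigl(\bar{\mathsf x}\cdot\mathbf H\mathsf x+\bar{\mathsf g}\cdot\mathbf H\mathsf g+t\,\bar{\mathsf x}\cdot\mathbf e+t\sum_ks_k\,\mathbf e_{q_k}\cdot\mathsf x\Bigr)\Bigr\rangle .
\end{equation}

Next regard the $\mathbf u_Q$ as independent commuting variables, with partners $\bar{\mathbf u}_Q$. A polynomial $F$ satisfies $\langle e^{\bar{\mathbf u}\cdot\mathbf b}F(\mathbf u)\rangle=F(\mathbf b)$. Integrating from the leaves upwards shows that \eqref{e:urec} is enforced by inserting the factors
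\[
\exp\bigl(\bar{\mathbf u}_Q\cdot(\mathbf R_Q\mathbf u_{Q^-}+\mathbf L_Qy)\bigr),\qquad Q\in S .
\]
By (H3), the integrand of \eqref{e:susy} has total degree at most $n$ in the $\mathbf u_Q$. These factors may therefore be truncated at degree $n$.

Assign each entry of $\mathbf H$ to the finer of its two cells, or to the cell of its row if the levels agree. Collecting the factors by cells gives
\begin{equation}\label{e:fact}
\exp\Bigl(\sum_ks_kG^S_{q_k}\Bigr)=\Bigl\langle\prod_{Q\in S}\mathsf w_Q\Bigr\rangle .
\end{equation}
Each $\mathsf w_Q$ is a polynomial of degree $O(n)$ in boundedly many variables, computable in $n^{O(1)}$ operations. It is even in the anticommuting variables, so the factors commute. Apart from $t,z,s_k$, it involves only the parameters in $\mathbf L_Q$ and the variables of $Q$, of its parent, and of the touching cells of its level. It depends on $S$ only through the membership of these cells.

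\subsection{Summation over Trees}

Let $\mathbb A=\C[\mathsf r]/(\mathsf r^{n+1})$. We consider linear functionals on polynomials in $y$ of the product form
\begin{equation}\label{e:L}
\cL\Bigl(\prod_jy_j^{k_j}\Bigr)=\prod_{j\in\J}\mathfrak m_j(k_j).
\end{equation}
For $j$ in a finite \emph{exceptional set} $\J_0$, the $\mathfrak m_j(k)\in\mathbb A$ are arbitrary and given. For all other $j$ they are the uniform moments $\frac12\int_{-1}^1s^k\,ds$.

\begin{theorem}\label{t:mom}
Let $n\ge2$ and $W=\prod_kG_{q_k}^{a_k}$ with $\sum_ka_k\le n$. Then $\cL([W]_n)$ can be computed exactly in
\[
(1+|\J_0|)^2\exp\bigl(Cn^{1-1/d}\log n\bigr)
\]
operations.
\end{theorem}

\begin{proof}
Only cells of level at most $n_*$ are considered. A parameter of higher level contributes just the factor $\mathfrak m_j(0)$. Distances are measured in the maximum norm.

\emph{Step 1: Labellings.} Encode a pair $(S,S_0)$ in \eqref{e:ie} by calling a cell \emph{live} if it lies in $S\setminus S_0$, \emph{void} if it lies in $S_0$, and \emph{absent} otherwise. Live and void cells are \emph{present}. A labelling is admissible if all cells of level $0$ are live and the parent of every other present cell is live. Give a live cell the weight $\mathsf w_Q$, formed for the tree of live cells. Give a void cell the weight $-1$ and an absent cell the weight $1$. A cell at which admissibility fails has weight $0$. By \eqref{e:ie} and \eqref{e:fact}, we must sum the product of the weights over all labellings with at most $n_*$ present cells, and apply $\cL\langle\cdot\rangle$.

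The \emph{users} of a parameter, or of a pair of variables, are the cells whose factor $\mathsf w_Q$ may contain it. Call two cells \emph{neighbours} if their levels differ by at most one and their anchors are within $R2^{-\ell}$, where $\ell$ is the larger level. Fix an integer $R\ge2$ so large that any two users of the same variable are neighbours. The weight of a cell depends only on the labels of itself and its neighbours.

\emph{Step 2: Shifted boxes.} Choose an odd integer $m\ge3$ with $m\asymp n^{1/d}$, and $\ell_*$ with $m\le2^{\ell_*}<2m$. For $0\le i<m$, an \emph{$i$-box} of level $j\ge0$ is a set
\[
\cB=\frac im(1,\dots,1)+2^{-j}\bigl(k+[0,1)^d\bigr),\qquad k\in\Z^d .
\]
Its \emph{cone} $\cC(\cB)$ consists of the cells of level at least $j$ anchored in $\cB$. The cone is the disjoint union of at most one cell of level $j$ and the cones of the $2^d$ children of $\cB$. The \emph{rim} $\cR(\cB)$ consists of the cells, of any level $\ell\ge j-1$, anchored within $R2^{-\ell}$ of $\partial\cB$. We need three facts.
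\begin{itemize}
\item[(i)] If a cell of $\cC(\cB)$ has a neighbour outside $\cC(\cB)$, then both lie in $\cR(\cB)$. Indeed, either the segment between their anchors meets $\partial\cB$, or their levels are $j$ and $j-1$. In the second case the anchors are within $2^{-j}$ and $(R+1)2^{-j}$ of $\partial\cB$.
\item[(ii)] The rim contains the parent of each of its cells of level $\ell\ge\max(j,1)$, because $(R+1)2^{-\ell}\le R2^{-(\ell-1)}$.
\item[(iii)] If $\cB'$ is a descendant of $\cB$, then $\cR(\cB')\subset\cC(\cB)\cup\cR(\cB)$. If $\cB''$ contains $\cB'$ or is disjoint from it, then $\cC(\cB')\cap\cR(\cB'')\subset\cR(\cB')$. Both follow by joining the anchor to a nearest boundary point.
\end{itemize}

\emph{Step 3: Some shift has sparse rims.} Call a cell of level $\ell\ge\ell_*$ \emph{$i$-critical} if its anchor is within $R2^{-\ell}$ of the boundary of an $i$-box of level $\ell-\ell_*$. Then some coordinate $x$ of the anchor satisfies
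\[
\operatorname{dist}\bigl(2^{\ell-\ell_*}(x-i/m),\Z\bigr)\le R/m .
\]
Since $m$ is odd, the numbers $2^{\ell-\ell_*}i/m$ are distinct multiples of $1/m$ modulo one. A cell is therefore critical for at most $d(2R+1)$ values of $i$. Let $N_i$ count the present $i$-critical cells. If at most $n_*$ cells are present, then $\min_iN_i\le d(2R+1)n_*/m$.

In the rim of an $i$-box of level $j$, every cell of level at least $j+\ell_*$ is $i$-critical. The other cells of the rim number $O(m^{d-1})$. For an index $i$ minimizing $N_i$, the rim of every $i$-box thus contains at most
\[
b=C(n/m+m^{d-1})=O(n^{1-1/d})
\]
present cells. We call a labelling with this property \emph{$i$-sparse}.

Multiply the weight of each present cell by a marker variable $\mathsf k$, and by a marker $\mathsf k_i$ for each $i$ for which it is critical. Discard powers above $n_*$. Let $\Sigma_i$ be the resulting sum over the $i$-sparse labellings. Given exponents $(N,N_0,\dots,N_{m-1})$ with $N\le n_*$, choose $i$ with $N_i$ minimal. All labellings with these exponents are $i$-sparse, so their total contribution is the corresponding coefficient of $\Sigma_i$. There are at most $(n_*+1)^{m+1}$ exponent vectors, and $m=O(b)$. It therefore suffices to compute each $\Sigma_i$.

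\emph{Step 4: Recursion.} Fix $i$. For each $i$-box $\cB$ we form a table. It is indexed by the labellings of $\cR(\cB)$ that have at most $b$ present cells and do not violate admissibility within the rim. By (ii), the present cells form rooted subtrees of boundedly many $2^d$-ary trees. There are thus at most $C^b$ indices.

An entry of the table is a sum over the labellings of $\cC(\cB)\setminus\cR(\cB)$ that are sparse on the rims of all descendants of $\cB$. The summand is the product of the weights in $\cC(\cB)$, with $\cL$ or $\langle\cdot\rangle$ applied to every variable all of whose users lie in $\cC(\cB)$. By (i) and (iii), this is well defined.

By (i), every parameter or auxiliary variable that remains comes from a live cell of the rim. Including the markers and $t,z,s_k,\mathsf r$, an entry is thus a polynomial in $O(b)$ variables, of degree $O(n)$ in each. It has at most $(Cn)^{Cb}$ coefficients.

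To compute the table of $\cB$, enumerate the consistent labellings of its rim and of the rims of its children. These determine the weight of the level $j$ cell of $\cC(\cB)$, if there is one. By (i) and (iii), the sums over the remaining labels in the different child cones are independent of one another. Multiply the corresponding entries of the children and this weight. Integrate the variables whose users now lie in a single cone for the first time, and sum. This costs $(Cn)^{Cb}$ operations. Finally, $\Sigma_i$ is obtained in the same way from the boundedly many boxes of level $0$.

\emph{Step 5: Few tables are distinct.} There are $O(m^d)$ boxes of level less than $\ell_*$. At a level $j\ge\ell_*$, only $O(|\J_0|)$ boxes have a user of an exceptional parameter in their cone. Consider two other boxes of level $j$. Suppose that they differ by a translation in $2^{\ell_*-j}\Z^d$ which matches the parts of $\overline D$ within distance $C2^{-j}$ of them. This translation preserves the rims, the factors $\mathsf w_Q$ and criticality for every shift. The two tables then agree up to the names of the variables.

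Since $\overline D$ is a union of cells of level $j$, it has only boundedly many such local shapes. Each level therefore has $O(m^d+|\J_0|)$ classes of boxes. List representatives from coarse to fine, and compute their tables from fine to coarse. There are $O(n)$ levels and $m$ shifts, which gives the stated cost.
\end{proof}

\section{Approximation of Posterior Expectations}\label{s:post}

\subsection{Evaluation of the Fourier Transform}

A direct expansion of $e^{i\xi\cdot\cG}$ in moments requires a degree of order $|\xi|$, which is too large unless $\alpha$ is small. We lower the degree in two ways. The coarse parameters are integrated by quadrature, and the linear part of the remaining phase is absorbed into the product weight.

\begin{proposition}\label{p:osc}
Let $2\le\Xi\le P^{A}$ for a fixed $A$, and let $J=2^{d\ell_1}\le P$ with $\ell_1\ge0$ an integer. For large $P$ and $|\xi|\le\Xi$, the number $\hat Z_\phi(\xi)$ can be computed to accuracy $e^{-P}$ in
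\[
\exp\Bigl(C(\log P)^2\bigl(J+(P+\Xi J^{-2\alpha/d})^{1-1/d}\bigr)\Bigr)
\]
operations.
\end{proposition}

\begin{proof}
Put $q_0=\sum_k\xi_ko_k$ and $g=\int q_0p=\xi\cdot\cG$. Split $y=(y',y'')$, where $y'$ consists of the $O(J)$ parameters of level less than $\ell_1$.

\emph{Coarse parameters.} By \eqref{e:neumann}, in each single coordinate of $y'$ the function $\phi e^{ig}$ is holomorphic and bounded by $C$ within distance $c/\Xi$ of $[-1,1]$. Divide this interval into $O(\Xi)$ equal parts. On each part use Fej\'er's rule, the interpolatory rule at Chebyshev points, with $O(P)$ nodes. The weights are positive, and Taylor expansion bounds the error by $e^{-2P}$. The tensor product rule has $\exp(CJ\log P)$ nodes and error $O(Je^{-2P})$. It remains to compute, at each node $y'$, the integral over $y''$ to accuracy $O(e^{-2P})$.

\emph{Linear part of the phase.} As a function of $u\in L^\infty$, the map $g$ has first and second derivatives of size $O(\Xi)$. The parameters $y''$ change $u$ by $O(J^{-\alpha/d})$. Let $\J_1$ consist of the indices with level between $\ell_1$ and $\alpha^{-1}\log_2\Xi$, so that $|\J_1|\le P^C$. The still finer parameters change $g$ by $O(1)$. By Taylor's theorem,
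\[
g(y)=g(y',0)+\sum_{j\in\J_1}\partial_jg(y',0)\,y_j+O(1+\Xi J^{-2\alpha/d}).
\]
Use difference quotients and the pointwise evaluation described after \eqref{e:urec}. In $P^C$ operations these give real approximations $c_*$ of $g(y',0)$ and $c_j$ of $\partial_jg(y',0)$, with total error at most one. Put $\Lambda=\sum_{j\in\J_1}c_jy_j$. Then
\[
|g-c_*-\Lambda|\le B:=C(P+\Xi J^{-2\alpha/d}),\qquad |c_*|+|\Lambda|\le C\Xi .
\]

\emph{Polynomial approximation.} Take $a_0=\lceil CB\rceil$. Up to an error $e^{-2P}$, the function $e^{ig}$ equals
\[
e^{ic_*}e^{i\Lambda}\sum_{a\le a_0}\frac{i^a(g-c_*-\Lambda)^a}{a!}
=e^{i\Lambda}\sum_{a+k\le a_0}\gamma_{ak}\,g^a\Lambda^k,
\]
with explicit coefficients $\gamma_{ak}$. Multiply by $\phi$, and replace $g^a\prod_{l=1}^{k_0}\int q_lp$ by $[W_a]_n$, where $W_a=G_{q_0}^a\prod_{l=1}^{k_0}G_{q_l}$. By Lemma \ref{l:trunc} the error is at most
\[
Ce^{-cn}\sum_{a,k}|\gamma_{ak}|(C\Xi)^{a+k}\le C(C\Xi)^{a_0}e^{-cn}.
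\]
This is at most $e^{-2P}$ for $n=\lceil CB\log P\rceil$.

\emph{Fine parameters.} Set $c_j=0$ for $j\notin\J_1$. In \eqref{e:L} take
\[
\mathfrak m_j(l)=
\begin{cases}
(y'_j)^{l+\nu_j}&\text{if $j$ has level less than $\ell_1$},\\[2pt]
\frac12\int_{-1}^1s^{l+\nu_j}e^{(i+\mathsf r)c_js}\,ds&\text{otherwise}.
\end{cases}
\]
The required elements of $\mathbb A$ are obtained by integration by parts in $P^C$ operations, and $|\J_0|\le P^C$. The integral
\[
\int y^\nu e^{i\Lambda}\Lambda^k\,[W_a]_n\,\mu_0(dy'')
\]
is $k!$ times the coefficient of $\mathsf r^k$ in $\cL([W_a]_n)$. Theorem \ref{t:mom} evaluates all these integrals in $P^C\exp(Cn^{1-1/d}\log n)$ operations. Multiplying by the number of nodes completes the proof.
\end{proof}

\subsection{Noise-Uniform Convergence Rates}

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:prior} and \ref{a:obs} hold, let $\phi$ be as in \eqref{e:qoi}, and let
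\[
\vartheta_0:=1-\frac{d}{d^2+2\alpha(d-1)}<\vartheta<1 .
\]
For every $0<\epsilon<1/4$ there is a deterministic computation, independent of $\delta$ and $\Gamma$, of at most
\[
\exp\bigl(C(\log1/\epsilon)^{\vartheta}\bigr)
\]
operations, after which the following holds. For every $\delta\in\R^K$ and every $0\le\Gamma\le I$, the numbers $\tilde Z_1$, $\tilde Z_\phi$ and $\tilde E_\phi$ can be evaluated in $C(\log1/\epsilon)^C$ operations, and
\[
|Z_1-\tilde Z_1|\le\epsilon,\qquad |Z_\phi-\tilde Z_\phi|\le\epsilon,\qquad
|E_\phi-\tilde E_\phi|\le\epsilon/Z_1\quad\text{if }Z_1>0 .
\]
Moreover, if $\delta$ is distributed according to the model, then
\[
\sup_{0\le\Gamma\le I}\ \E\,\bigl|E_\phi(\delta,\Gamma)-\tilde E_\phi(\delta,\Gamma)\bigr|\le\epsilon .
\]
\end{theorem}

\begin{proof}
Define $a$ by $1/a=1+2\alpha/d+(\vartheta-\vartheta_0)$. Then $a<d/(d+2\alpha)$, so Theorem \ref{t:decay} verifies the hypothesis of Lemma \ref{l:fourier}. Take $P=3\log(1/\epsilon)+C$. The lemma gives all the error bounds once $\hat Z_1$ and $\hat Z_\phi$ are known to accuracy $e^{-P}$ at the $P^{O(1)}$ points of the grid \eqref{e:grid}. Evaluation of \eqref{e:online} then takes $P^{O(1)}$ operations.

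To compute these values, apply Proposition \ref{p:osc} with $J\asymp P^{\vartheta_0}$. The definition of $\vartheta_0$ is equivalent to
\[
\Bigl(1-\frac1d\Bigr)\Bigl(1+\frac{2\alpha}{d}(1-\vartheta_0)\Bigr)=\vartheta_0 .
\]
Since $\Xi=(2P)^{1/a}$, it follows that
\[
J+(P+\Xi J^{-2\alpha/d})^{1-1/d}\le CP^{\vartheta_0+(1-1/d)(\vartheta-\vartheta_0)} .
\]
The exponent on the right is less than $\vartheta$, so the total cost is at most $\exp(CP^\vartheta)$.
\end{proof}

\begin{remark}
The constants are uniform over monomials $y^\nu$ of a given degree. Up to an error $\epsilon$, a point value $u(x,y)$ is an affine function of $O(\log1/\epsilon)$ parameters with summable coefficients. The theorem therefore also gives the posterior mean and covariance of the diffusion coefficient at any prescribed points.
\end{remark}

\begin{remark}
Singular covariances give posterior densities as well as moments. Append further functionals of $p$ to $\cG$, so that Assumption \ref{a:obs} still holds, and give them zero noise. Their joint posterior density is the evidence of the enlarged problem divided by that of the original one. Theorem \ref{t:main} applies to both.
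\end{remark}

\subsection{Summability Alone Does Not Suffice}

One might hope for a noise-robust method whose order grows without bound as $\sigma\to0$ in the summability condition of \cite{SS}. We show that, for the evidence, this contradicts a standard hypothesis of complexity theory.

The Gap Exponential Time Hypothesis \cite{Di,MR}, combined with the linear size reductions of \cite{PY}, gives constants $c,C>0$ and $0<s_0<s_1<1$ with the following property. Consider graphs with $n$ vertices and an edge set $\mathcal E$ with $n\le|\mathcal E|\le Cn$. No algorithm with running time $O(2^{cn})$ distinguishes graphs having a cut of at least $s_1|\mathcal E|$ edges from graphs all of whose cuts have at most $s_0|\mathcal E|$ edges.

Take $D=(0,1)^d$, $\bar a=1$, $K=1$ and $f=o_1=-\Delta p_0$, where $p_0=\prod_kx_k(1-x_k)$. The input is now a finite list of piecewise polynomials $\psi_j$, together with rational numbers $\delta$, $\gamma$ and $\epsilon$. Let $L$ be its length in bits.

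\begin{proposition}\label{p:hard}
Under the Gap Exponential Time Hypothesis there is $c_1>0$ with the following property. For every integer $s\ge2$ and every $A$, no algorithm computes $Z_1(\delta,\gamma^2)$ to accuracy $\epsilon$ in time $O((L/\gamma)^A\epsilon^{-c_1})$ for all inputs with $\|\psi_j\|_{L^\infty}\le j^{-s}/4$.
\end{proposition}

\begin{proof}
Fix a dyadic point $x_*\in D$ with $\nabla p_0(x_*)\ne0$. Fix a nonzero, continuous, compactly supported, piecewise polynomial function $\chi$ with rational coefficients, $|\chi|\le1$ and $\int\chi=0$. By \eqref{e:M}, the number $c_\chi=\nabla p_0(x_*)\cdot M_\chi\nabla p_0(x_*)$ is positive.

Given a graph, let $h\asymp n^{-2s-3}$ be a power of two. Choose distinct points $x_e\in nh\Z^d$, $e\in\mathcal E$, within distance $Cn^2h$ of $x_*$. Orient the edges, and put
\[
\psi_j(x)=\tfrac14n^{-s}\sum_{e\ni j}\pm\chi\bigl((x-x_e)/h\bigr),\qquad \gamma=n^{-2s}h^d,
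\]
with opposite signs at the two ends of each edge. For large $n$ the bumps are disjoint and the decay condition holds. Both $L$ and $1/\gamma$ will be polynomial in $n$.

Expand $\cG$ by \eqref{e:neumann} about $u=1$, where $w=p=p_0$. Since $\int\chi=0$, the linear term is $O(nh^{d+1})=o(\gamma)$. The other terms are estimated as in Lemma \ref{l:sep}, the sum \eqref{e:off} now being $O(n^{1-d})$. Uniformly in $y$,
\[
\cG(y)=\cG(0)+\gamma\Bigl(\frac{c_\chi}{16}\sum_{\{j,k\}\in\mathcal E}(y_j-y_k)^2+o(n)\Bigr).
\]
Fix $0<\tau<1$ with $(1-\tau)^2s_1>s_0$, and a rational $\rho$ strictly between $c_\chi s_0/4$ and $c_\chi(1-\tau)^2s_1/4$. Consider the rational data
\[
\delta_k=\cG(0)+\gamma(\rho|\mathcal E|+k),\qquad 0\le k\le Cn .
\]

Suppose that all cuts are small. The sum over the edges is convex, so its maximum is four times the largest cut. Hence $\cG\le\delta_0-c\gamma n$, and $Z_1(\delta_k,\gamma^2)\le\gamma^{-1}e^{-cn^2}$ for every $k$.

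Suppose instead that there is a large cut. Then $\cG\ge\delta_0$ on the cube of side $\tau$ at the corresponding vertex of $U$, which has measure $(\tau/2)^n$. On a fraction $c/n$ of this cube, $\cG$ lies within $\gamma$ of a single $\delta_k$. For that $k$ and large $n$ we have $Z_1(\delta_k,\gamma^2)\ge(\tau/4)^n$.

Thus $O(n)$ evaluations with $\epsilon=(\tau/4)^n/3$ distinguish the two cases, and we may take $\tau$ rational. They would take time $n^{O(1)}(4/\tau)^{c_1n}$. Since $\tau$ does not depend on $s$ or $A$, this is impossible for a sufficiently small $c_1$ independent of both.
\end{proof}

\section{Conclusions}\label{s:conc}

\subsection{Computational Cost}

At a fixed noise level, Monte Carlo methods need of order $\epsilon^{-2}$ forward solves. Sparse methods need $\epsilon^{-1/s}$, for a finite rate $s$ set by the prior. When such methods are based on the prior, their cost also grows as the noise decreases. For the priors considered here, Theorem \ref{t:main} gives a total cost of $O(\epsilon^{-\tau})$ for every $\tau>0$, independently of the noise. In two dimensions, for instance, any $\vartheta\in((1+\alpha)/(2+\alpha),1)$ is admissible. Each further datum or noise covariance costs only a power of $\log(1/\epsilon)$.

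Together with Proposition \ref{p:hard}, this shows that the decay of $\|\psi_j\|_{L^\infty}$ does not determine the complexity at small noise. Arbitrarily rough multilevel priors admit noise-uniform methods of every order. Under the Gap Exponential Time Hypothesis, the order attainable for the evidence over all priors with a given algebraic decay stays bounded, however fast that decay is.

\subsection{Outlook}

The result is asymptotic. We have not optimized the constants, one of which comes from the compactness argument of Lemma \ref{l:nondeg}, and we do not claim that the algorithm is competitive at practical accuracies. The constants also depend on the observation functionals, so the limit $K\to\infty$ is not covered.

The decay estimate of Section \ref{s:decay} rests only on interior regularity and on the completeness of the multilevel system. The algorithm, in contrast, uses the piecewise polynomial structure and the finitely many local shapes of $D$. Extending it to curved domains, to lognormal priors and to a growing number of observations are natural next problems.

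\end{document}
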